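\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Proving a conjecture on the average number of colors
by extending the shameful inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A(G)$ be the mean number of blocks in a partition of the vertex set of a graph $G$ into independent sets. Hertz, M\'elot, Bonte and Devillez conjectured that the edgeless graph is the unique minimizer of $\A(G)$ among graphs of order $n$. We prove this conjecture for every $n$. The main step concerns the so-called shameful inequality $P(G,k+1)/(k+1)^n\ge P(G,k)/k^n$ for the chromatic polynomial, which Dong proved for $k\ge n-1$. We extend it to an explicit range of integers $k$ starting at order $n/\ln n$. We also show that it holds for all graphs of order $n$ and all integers $k\ge(1-\ln 2+o(1))n/\ln n$, and that the constant $1-\ln 2$ is best possible.
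\end{abstract}

\section{Introduction}

Graphs in this article are finite and simple. For a graph $G=(V,E)$ of order $n\ge1$ and a positive integer $k$, let $P(G,k)$ be the number of \emph{proper $k$-colorings} of $G$, that is, of maps $V\to\{1,\ldots,k\}$ under which adjacent vertices receive different values. We refer to \cite{DKT} for background on the chromatic polynomial $P(G,x)$. The set of neighbors of a vertex $v$ is denoted by $N(v)$, and the edgeless graph of order $n$ by $O_n$.

Two proper colorings are \emph{equivalent} if they have the same non-empty color classes. Let $S(G,i)$ be the number of partitions of $V$ into $i$ non-empty independent sets. Writing $(x)_i=x(x-1)\cdots(x-i+1)$, we have
\begin{align}\label{falling}
P(G,x)=\sum_{i=1}^n S(G,i)(x)_i .
\end{align}
As in \cite{HMBD}, the \emph{average number of colors} in the non-equivalent colorings of $G$ is
\begin{align}
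\A(G)=\frac{\sum_{i=1}^n iS(G,i)}{\sum_{i=1}^n S(G,i)} .
\end{align}
Since $\sum_k (k)_i/k!=e$ and $\sum_k k(k)_i/k!=(i+1)e$, identity (\ref{falling}) gives the following expression, which is a form of Dobi\'nski's formula for graphs (see \cite{KN}).

\begin{prop}\label{dob}
For any graph $G$,
\[
\A(G)+1=\frac{\sum_{k\ge1} kP(G,k)/k!}{\sum_{k\ge1}P(G,k)/k!}.
\]
\end{prop}

In particular $\A(O_n)=B_{n+1}/B_n-1$, where $B_n$ is the $n$-th Bell number. It is clear that $\A(G)\le n=\A(K_n)$. The minimum is harder to determine, because adding an edge can decrease $\A(G)$. Hertz, M\'elot, Bonte and Devillez proposed the following conjecture, and verified it for chordal graphs and for graphs of maximum degree at most $2$.

\begin{conjecture}[\cite{HMBD}]\label{conj}
For any graph $G$ of order $n$, $\A(G)\ge\A(O_n)$, with equality if and only if $G\cong O_n$.
\end{conjecture}

Our first main result confirms Conjecture~\ref{conj}.

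\begin{theorem}\label{main}
If $G$ is a graph of order $n$ with at least one edge, then $\A(G)>B_{n+1}/B_n-1$.
\end{theorem}

By Proposition~\ref{dob}, the inequality $\A(G)\ge\A(O_n)$ would follow at once if
\begin{align}\label{shame}
\frac{P(G,k+1)}{(k+1)^n}\ge\frac{P(G,k)}{k^n}
\end{align}
held for every $k$. The case $k=n-1$ of (\ref{shame}) is the ``shameful conjecture'' of Bartels and Welsh \cite{BW}. Seymour \cite{Sey} came very close to it, and Dong proved it.

\begin{theorem}[\cite{Dong}]\label{dong}
For any graph $G$ of order $n\ge2$, (\ref{shame}) holds for all real $k\ge n-1$.
\end{theorem}

However, (\ref{shame}) can fail for small $k$. McDiarmid observed that it fails when $k=2$ and $G$ is a large balanced complete bipartite graph (see \cite{Fad}). In terms of the maximum degree $\Delta$, Fadnavis \cite{Fad} obtained a sufficient lower bound on $k$ of order $\Delta^{3/2}$, whose constant was improved by Ning and Yang \cite{NY}. Very recently, Zhao, Kang and Wang \cite{ZKW} reduced the bound to $C\Delta$ for a large absolute constant $C$. None of these results suffices for Conjecture~\ref{conj}: the weights $k^n/k!$ are concentrated near $k=n/\ln n$, while $\Delta$ may be $n-1$. We will reach these values of $k$ by means of the following result.

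\begin{theorem}\label{ratio}
For any graph $G$ of order $n$ and any positive integer $k$ with $P(G,k)>0$,
\[
\frac{P(G,k+1)}{P(G,k)}\ge\min\left\{\Big(1+\frac1k\Big)^n,\ (k+1)\sqrt{2k}\right\}.
\]
\end{theorem}

\begin{corollary}\label{range}
Inequality (\ref{shame}) holds for any graph $G$ of order $n$ and any positive integer $k$ with $2^n\le(2k)!/k!$. In particular, it holds whenever $n\le k\log_2k$.
\end{corollary}

In Section~\ref{s2} we deduce Corollary~\ref{range} and Theorem~\ref{main} from Theorem~\ref{ratio}. The method also determines asymptotically how far Theorem~\ref{dong} extends on the integers, which is our second main result.

\begin{theorem}\label{sharp}
Let $t(n)$ be the least positive integer such that (\ref{shame}) holds for all graphs $G$ of order $n$ and all integers $k\ge t(n)$. Then, as $n\to\infty$,
\[
t(n)=(1-\ln2+o(1))\frac{n}{\ln n}.
\]
\end{theorem}

The plan of the proof resembles that in the work of Dong, Ge, Gong, Ning, Ouyang and Tay \cite{DGGNOT} on the mean size of a broken-cycle-free spanning subgraph. They turned a comparison of two means into the monotonicity of a quotient of chromatic polynomials on $(-\infty,0)$. They reduced this to an inequality summed over all vertices, which they proved by counting partitions with one block rooted at a given vertex and the other blocks ordered by their first vertices. Our proof has similar steps on the positive integers, with partitions into color classes. The reduction to a sum over vertices, in Section~\ref{s3}, requires a different tool, namely the chain rule for entropy in a random order, as used by Radhakrishnan \cite{Rad}. The rooted counting is done in Section~\ref{s4}, and Theorems~\ref{ratio} and~\ref{sharp} are proved in Section~\ref{s5}.

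\section{Proof of Theorem~\ref{main}}\label{s2}

In this section we assume Theorem~\ref{ratio}.

\medskip
\noindent{\it Proof of Corollary~\ref{range}}:
Suppose that (\ref{shame}) fails. Then $G$ has an edge and $P(G,k)>0$, so $k\ge2$. By Theorem~\ref{ratio}, $(1+1/k)^{n-1}>k\sqrt{2k}$. As $1/\ln(1+1/k)\ge\sqrt{k(k+1)}\ge k+0.44$, we obtain
\[
n\ln2>0.693+(k+0.44)(1.0397\ln k+0.2402).
\]
By the concavity of the logarithm and the trapezoid rule,
\[
\ln\frac{(2k)!}{k!}\le\int_k^{2k}\ln x\,dx+\frac{\ln2}{2}\le k\ln k+0.3863k+0.3466 .
\]
Therefore
\[
n\ln 2-\ln\frac{(2k)!}{k!}>k(0.0397\ln k-0.1461)+(0.457\ln k+0.452).
\]
The minimum of the first term over all real $k>0$ is $-0.0397e^{0.1461/0.0397-1}>-0.58$, and the second term exceeds $0.76$. Hence $2^n>(2k)!/k!$. The last assertion follows from $(2k)!/k!\ge k^k$.
\qed

\medskip
Fix $n$ and let $w_k=k^n/k!$. For a non-empty set $J$ of positive integers, define
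\[
\mu(J)=\sum_{k\in J}kw_k\Big/\sum_{k\in J}w_k ,
\]
and write $\mu=\mu(\{1,2,\ldots\})=\A(O_n)+1$.

\begin{lemma}\label{reflect}
If $a\ge2$ is an integer with $w_{2a}\ge w_a$, then $\mu(\{a+1,\ldots,2a-1\})\le\mu$.
\end{lemma}

\begin{proof}
The function $W(x)=n\ln x-\ln\Gamma(x+1)$ satisfies
\[
W'''(x)=\frac{2n}{x^3}+\sum_{j\ge1}\frac{2}{(x+j)^{3}}>0,\qquad\forall x>0.
\]
Let $c=3a/2$ and $\theta(d)=W(c+d)-W(c-d)$ for $0\le d<c$. Then $\theta$ is convex, $\theta(0)=0$ and $\theta(a/2)\ge0$. Thus $\theta(d)\le\theta(a/2)$ for $d\le a/2$, and $\theta(d)\ge\theta(a/2)$ for $d\ge a/2$.

Partition $\{1,\ldots,3a-1\}$ into the sets $\{c-d,c+d\}$, and note that
\[
\mu(\{c-d,c+d\})=c+d\tanh(\theta(d)/2).
\]
This is at most $M=\mu(\{a,2a\})$ when $d<a/2$, and at least $M$ when $d\ge a/2$. Every $k\ge3a$ also exceeds $M$. So the mean of $\{a+1,\ldots,2a-1\}$ is at most the mean of its complement, and the result follows.
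\end{proof}

\noindent{\it Proof of Theorem~\ref{main}}:
Let $f(k)=P(G,k)/k^n$, and for $0<t<1$ let $J_t=\{k\ge1:f(k)\le t\}$. As $f(1)=0$ and $f(k)\to1$, the set $J_t$ is finite and contains $1$. Since $\sum_k(k-\mu)w_k=0$ and $0\le f\le 1$,
\begin{align}\label{layer}
\sum_{k\ge1}(k-\mu)w_kf(k)=\int_0^1\sum_{k\in J_t}(\mu-k)w_k\,dt .
\end{align}
By Proposition~\ref{dob}, the theorem says that the left-hand side is positive. So it suffices to show that $\mu(J_t)<\mu$ for each $t$. Let $m=\max J_t$.

\noindent{\bf Case 1}: $J_t=\{1,\ldots,m\}$.

Then $\mu(J_t)<\mu$ is obvious.

\noindent{\bf Case 2}: some positive integer less than $m$ is not in $J_t$.

Let $a\ge 2$ be the largest such integer. Then $f(a+1)\le t<f(a)$. By Corollary~\ref{range}, $2^n>(2a)!/a!$, that is, $w_{2a}>w_a$.

A proper $a$-coloring together with an arbitrary map $V\to\{1,2\}$ gives a proper $2a$-coloring, so $f(2a)\ge f(a)>t$. As $\{a+1,\ldots,m\}\subseteq J_t$, it follows that $m\le2a-1$. By Lemma~\ref{reflect},
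\[
a<\mu(\{a+1,\ldots,m\})\le\mu(\{a+1,\ldots,2a-1\})\le\mu .
\]
The remaining members of $J_t$ include $1$ and are all less than $a$. Hence $\mu(J_t)<\mu$.
\qed

\section{An approach for proving Theorems~\ref{ratio} and~\ref{sharp}}\label{s3}

In this section and the next, $G=(V,E)$ is a graph of order $n$ without isolated vertices, and $k$ is an integer with $P(G,k)>0$. Thus $k\ge2$. We will bound $\ln(P(G,k+1)/P(G,k))$ from below by a sum with one term for each vertex.

Let $X$ be a uniformly random proper $k$-coloring of $G$, with color classes $C_1,\ldots,C_k$, and let $C(v)$ be the class containing $v$. A color is \emph{blocked} at $v$ if it appears on $N(v)$, and \emph{available} at $v$ otherwise. Let $\ell_v$ be the number of colors available at $v$, and define the constant
\[
L_v=\exp(\E\ln\ell_v).
\]
Both $\ell_v$ and $L_v$ lie in $[1,k-1]$.

For a linear ordering of $V$, let $s_v$ be the number of colors $j$ blocked at $v$ such that $v$ is the first vertex of $C(v)\cup C_j$. Then $0\le s_v\le k-\ell_v$.

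Put $g(x)=x\ln(1+1/x)$. This function is increasing, with $g(1)=\ln2$ and limit $1$ at infinity. For real numbers $L,x\ge1$, define
\begin{align}\label{Phi}
\Phi_L(x)=
\begin{cases}
x\ln(1+1/L), & \text{if } x\le L+1,\\
\ln(x/L)+g(x-1), & \text{if } x\ge L+1.
\end{cases}
\end{align}
The two expressions agree at $L+1$, and $\Phi_L'(x)=\ln(1+1/\max\{L,x-1\})$. So $\Phi_L$ is increasing and concave, and $\Phi_L(L)=g(L)$.

\begin{lemma}\label{entropy}
For any linear ordering of $V$,
\begin{align}\label{sum}
k\ln\frac{P(G,k+1)}{P(G,k)}\ge\sum_{v\in V}\E\,\Phi_{L_v}(\ell_v+s_v).
\end{align}
\end{lemma}

\begin{proof}
Classifying the proper $(k+1)$-colorings by the class of color $k+1$ gives the well-known identity $P(G,k+1)=\sum_IP(G-I,k)$, where $I$ runs over all independent sets. For such a set $I$, the restriction of $X$ to $V-I$ extends to $G$ in exactly $\prod_{v\in I}\ell_v$ ways. Thus, by Jensen's inequality,
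\[
\frac{P(G-I,k)}{P(G,k)}\ge\E\prod_{v\in I}\frac1{\ell_v}\ge\prod_{v\in I}\frac1{L_v}.
\]
Let $Y$ be any random independent set, with entropy $H(Y)$ in natural logarithms. Another application of Jensen's inequality gives
\begin{align}\label{gibbs}
\ln\frac{P(G,k+1)}{P(G,k)}\ge\ln\sum_I\prod_{v\in I}\frac1{L_v}\ge H(Y)-\sum_{v\in V}\Pr(v\in Y)\ln L_v .
\end{align}

We choose $Y$ to be a subset of $C_1$. Let $X_{<v}$ be the restriction of $X$ to the vertices preceding $v$, and put
\[
p_v=\Pr(X(v)=1\mid X_{<v}),\qquad y_v=\min\Big\{p_v,\frac1{L_v+1}\Big\}.
\]
Take variables $U_v$, $v\in V$, uniform on $[0,1]$ and independent of each other and of $X$. Let $Y=\{v\in C_1:U_vp_v\le y_v\}$. The coloring $X_{<v}$ and the variables $U_u$ of the vertices $u$ preceding $v$ determine which of these vertices are in $Y$. Given this information, $v\in Y$ with probability $y_v$. Since conditioning does not increase entropy, the chain rule yields $H(Y)\ge\sum_v\E h(y_v)$, where $h(y)=-y\ln y-(1-y)\ln(1-y)$. By (\ref{gibbs}),
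\begin{align}\label{phisum}
\ln\frac{P(G,k+1)}{P(G,k)}\ge\sum_{v\in V}\E\,\varphi_{L_v}(p_v),
\end{align}
where $\varphi_L(p)=h(y)-y\ln L$ with $y=\min\{p,1/(L+1)\}$.

The function $h(y)-y\ln L$ is concave and attains its maximum $\ln(1+1/L)$ at $y=1/(L+1)$. Hence $\varphi_L$ is concave on $[0,1]$. Also $\varphi_L(0)=0$ and $x\varphi_L(1/x)=\Phi_L(x)$.

Now fix $v$. Let $\mathcal F$ consist of $X_{<v}$ together with the unlabeled partition of $V-\{v\}$ into non-empty color classes, and let $q_i=\Pr(X(v)=i\mid\mathcal F)$. By concavity and the symmetry of the colors,
\begin{align}\label{refine}
k\,\E\,\varphi_{L_v}(p_v)\ge k\,\E\,\varphi_{L_v}(q_1)=\E\sum_{i=1}^k\varphi_{L_v}(q_i)=\E\,\Phi_{L_v}(1/q_{X(v)}).
\end{align}

It remains to show that $1/q_{X(v)}\ge\ell_v+s_v$. Call a color \emph{new} if it does not occur in $X_{<v}$. Suppose that $\ell'$ new colors are available at $v$ and $b'$ new colors are blocked at $v$. Then $\mathcal F$ determines $\ell_v$, $\ell'$ and $b'$, as well as which of the colors that are not new are available. Given the colors of all other vertices, $X(v)$ is uniform on the available colors.

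If $X(v)$ is not new, then $q_{X(v)}=1/\ell_v$ and $s_v=0$, as required. If $X(v)$ is new, then $s_v=b'$. Given $\mathcal F$, the new colors have total probability $\ell'/\ell_v$, and they are equally likely because permuting them preserves $\mathcal F$. Thus
\[
\frac1{q_{X(v)}}=\frac{\ell_v(\ell'+b')}{\ell'}\ge\ell_v+s_v .
\]
As $\Phi_{L_v}$ is increasing, (\ref{sum}) follows from (\ref{phisum}) and (\ref{refine}).
\end{proof}

From now on the ordering of $V$ is uniformly random and independent of $X$, and we write
\[
\sigma_v=\E\,\Phi_{L_v}(\ell_v+s_v),
\]
the expectation being over both the coloring and the ordering. Averaging (\ref{sum}) over all orderings gives the following.

\begin{prop}\label{reduce}
If $\sum_{v\in V}\sigma_v\ge ng(k)$, then (\ref{shame}) holds.
\end{prop}

Let $c_v=|C(v)|$, let $\bar c_v$ be the average of $|C_j|$ over the colors $j$ blocked at $v$, and put $z_v=c_v+\bar c_v$. Given $X$, a blocked color $j$ is counted by $s_v$ with probability $1/(c_v+|C_j|)$. By convexity, $\E(s_v\mid X)\ge(k-\ell_v)/z_v$. Since $\Phi_{L_v}$ lies above its chord on $[\ell_v,k]$,
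\begin{align}\label{chord}
\sigma_v\ge\E\left[\Phi_{L_v}(\ell_v)+\frac{\Phi_{L_v}(k)-\Phi_{L_v}(\ell_v)}{z_v}\right].
\end{align}
So we need an upper bound for $z_v$.

\section{Combinatorial bounds for the sizes of color classes}\label{s4}

A large color class can be split in many ways, and so gives rise to many $(k+1)$-colorings. We count these splittings with $v$ as a root. Let
\[
r=\frac{P(G,k+1)}{(k+1)P(G,k)} .
\]

\begin{lemma}\label{split}
For any $v\in V$,
\[
{\rm (a)}\quad\E\,\frac{2^{c_v-1}}{\ell_v}\le r,\qquad\qquad
{\rm (b)}\quad\E\,\frac{2^{\bar c_v}}{k+\ell_v}\le r .
\]
\end{lemma}

\begin{proof}
(a). Consider all pairs $(X,T)$, where $X$ is a proper $k$-coloring and $v\in T\subseteq C(v)$, and give each pair the weight $1/\ell_v$. Recoloring $T$ with $k+1$ produces a proper $(k+1)$-coloring $X'$ with $X'(v)=k+1$. The colorings $X$ and $X'$ agree on $N(v)$, so $X'$ determines both $T$ and $\ell_v$. There are at most $\ell_v$ possibilities for the former color of $T$. Thus each $X'$ receives total weight at most $1$. There are $P(G,k+1)/(k+1)$ proper $(k+1)$-colorings in which $v$ has color $k+1$, and (a) follows.

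(b). Consider all triples $(X,j,T)$, where $j$ is blocked at $v$ and $T\subseteq C_j$. Give each triple the weight $\frac1{b(2k-b)}$, where $b=k-\ell_v$. By the convexity of $2^x$, the total weight is at least $P(G,k)\,\E[2^{\bar c_v}/(k+\ell_v)]$.

Again recolor $T$ with $k+1$ to obtain $X'$. Then $X'(v)\notin\{j,k+1\}$, and $X'$ and $j$ determine the triple. Suppose that $X'$ uses $\beta$ colors on $N(v)$, where $1\le\beta\le k$.

If $k+1$ does not appear on $N(v)$, then $b=\beta$ and there are at most $\beta$ choices for $j$. So $X'$ receives weight at most $1/(2k-\beta)$.

If $k+1$ appears on $N(v)$, then there are at most $\beta-1$ choices of $j$ with $b=\beta-1$, and at most $k-\beta$ choices with $b=\beta$. So $X'$ receives weight at most
\[
\frac1{2k-\beta}+\frac{k-\beta}{\beta(2k-\beta)}=\frac{k}{\beta(2k-\beta)} .
\]

Among the proper $(k+1)$-colorings using $\beta$ colors on $N(v)$, the color $k+1$ is absent from $N(v)\cup\{v\}$ in a proportion $(k-\beta)/(k+1)$, and appears on $N(v)$ in a proportion $\beta/(k+1)$. Hence the average weight they receive is at most
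\[
\frac{k-\beta}{k+1}\cdot\frac1{2k-\beta}+\frac{\beta}{k+1}\cdot\frac{k}{\beta(2k-\beta)}=\frac1{k+1}.
\]
The total weight is therefore at most $P(G,k+1)/(k+1)$, which proves (b).
\end{proof}

Note that $k+\ell\le(k+1)\sqrt\ell$ for $1\le\ell\le k$. By Jensen's inequality, Lemma~\ref{split} gives $\E c_v\le1+\log_2(rL_v)$ and $\E\bar c_v\le\log_2\big((k+1)r\sqrt{L_v}\big)$. Adding these, we obtain the next result.

\begin{prop}\label{zbound}
For any $v\in V$,
\[
\E z_v\le1+\log_2\big((k+1)r^2\big)+\tfrac32\log_2L_v .
\]
\end{prop}

\section{Proofs of Theorems~\ref{ratio} and~\ref{sharp}}\label{s5}

For an integer $k\ge2$ and a real number $L\in[1,k-1]$, define
\[
K(k,L)=\frac{\Phi_L(k)-g(L)}{g(k)-g(L)} .
\]
If $\ell_v$ and $z_v$ were constant, then (\ref{chord}) would give $\sigma_v\ge g(k)$ whenever $z_v\le K(k,L_v)$. We will show that the same condition on $\E z_v$ is enough in general. We first estimate $K(k,L)$.

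\begin{lemma}\label{Kbound}
Let $K=K(k,L)$. Then
\begin{enumerate}
\item[{\rm (a)}] $K\ge2L\max\{1,\ln(k/L)\}$;
\item[{\rm (b)}] $(K-1)(1-g(L))\ge1$;
\item[{\rm (c)}] $K\ge1+\log_2(2k(k+1))+\frac32\log_2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\ln(k/L)$ and $\tau(\alpha)=\alpha/(1-e^{-\alpha})$. We need three claims.

\medskip
\noindent{\bf Claim 1}: $\dfrac1{2(x+1)^2}\le g'(x)\le\dfrac1{2(x+0.6)^2}$ for all $x\ge1$.

With $u=1/(x+1)\le1/2$, we have $g'(x)=\sum_{j\ge2}u^j/j$, which gives the lower bound. Moreover,
\[
g'(x)-\frac1{2(x+0.6)^2}=u^3\sum_{j\ge3}\Big(\frac1j-\frac{(j-1)0.4^{j-2}}2\Big)u^{j-3}.
\]
The coefficients with $j\ge4$ are positive, so the last sum increases with $u$. It is negative at $u=1/2$, since $\ln2-1/2<1/5.12$. Thus Claim 1 holds.

\medskip
\noindent{\bf Claim 2}: $K-1\ge2(L+0.6)\tau(\alpha)+\rho_k$, where $\rho_k=1.6\Big(\dfrac{1.2}{k-0.5}-\dfrac1{k-0.4}\Big)>0$.

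By Claim 1,
\[
g(k)-g(L)\le\frac{k-L}{2(L+0.6)(k+0.6)},\qquad g(k)-g(k-1)\le\frac1{2(k-0.4)(k+0.6)}<\alpha .
\]
Since $\Phi_L(k)=\alpha+g(k-1)$ and $\alpha/(k-L)=\tau(\alpha)/k$, it follows that
\begin{align*}
K-1&=\frac{\alpha-(g(k)-g(k-1))}{g(k)-g(L)}\\
&\ge2(L+0.6)\tau(\alpha)+(L+0.6)\Big(\frac{1.2\,\tau(\alpha)}k-\frac1{(k-0.4)(k-L)}\Big).
\end{align*}
The logarithmic mean is at most the arithmetic mean, so
\begin{align}\label{logmean}
\frac{\tau(\alpha)}k\ge\frac2{k+L}\ge\frac1{k-0.5}.
\end{align}
As $k-L\ge1$ and $L\ge1$, Claim 2 follows.

\medskip
\noindent{\bf Claim 3}: $2(L+0.6)\tau(\alpha)\ge1.34+2.886\alpha+5.05\ln L$.

For $s>0$, let
\[
\Lambda(s)=\min_{x\ge1}\big(2(x+0.6)s-5.05\ln x\big)=
\begin{cases}
1.2s+5.05\big(1+\ln\frac{s}{2.525}\big), & \text{if } s\le2.525,\\
3.2s, & \text{if } s\ge2.525.
\end{cases}
\]
This function is increasing and concave, and it suffices to show that $\Lambda(\tau(\alpha))-2.886\alpha\ge1.34$. For $\alpha\ge4.3$, this follows from $\tau(\alpha)\ge\alpha$.

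The function $\tau(\alpha)=\frac\alpha2+\frac\alpha2\coth\frac\alpha2$ is convex. Its tangents at $0$, $1.5$ and $3$ show that
\[
\tau(\alpha)\ge\max\{1+0.5\alpha,\ 0.83+0.73\alpha,\ 0.49+0.886\alpha\}.
\]
Hence, on $[0,4.3]$, the graph of $\tau$ lies above the polygonal line through the four points $(\alpha,s)$ below. The last row is rounded down.
\[
\begin{array}{c|cccc}
\alpha&0&0.75&2.2&4.3\\
s&1&1.375&2.436&4.299\\ \hline
\Lambda(s)-2.886\alpha&1.57&1.46&1.44&1.34
\end{array}
\]
Since $\Lambda(s)-2.886\alpha$ is concave along each segment, Claim 3 holds.

\medskip
Now (a) follows from Claim 2 and $\tau(\alpha)\ge\max\{1,\alpha\}$.

By (\ref{logmean}) and $k\ge L+1$, we have $\tau(\alpha)\ge(L+1)/(L+0.5)$, so $K-1\ge2L+2$ by Claim 2. Integrating the lower bound of Claim 1 gives $1-g(L)\ge1/(2L+2)$. This proves (b).

Finally, $\rho_k\ge\log_2(1+1/k)-0.33$. This is checked directly for $k=2,3$, and the right-hand side is negative for $k\ge4$. Also $2\log_2k+\frac32\log_2L\le2.886\alpha+5.05\ln L$. So Claims 2 and 3 imply (c).
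\end{proof}

\begin{lemma}\label{vertex}
In the setting of Section~\ref{s3}, if $\E z_v\le K(k,L_v)$, then $\sigma_v\ge g(k)$.
\end{lemma}

\begin{proof}
We omit the subscript $v$. Write $K=K(k,L)$, $D(x)=\Phi_L(x)-g(L)$ and $d=D(k)$. Thus $g(L)+d/K=g(k)$. We first show that
\begin{align}\label{quad}
D(x)-g(L)\ln\frac xL\ge(1-g(L))\frac{D(x)^2}{d},\qquad\forall x\in[1,k].
\end{align}

If $x\ge L+1$, then $\ln(x/L)\le D(x)\le d$ by (\ref{Phi}). So the left-hand side of (\ref{quad}) is at least $(1-g(L))D(x)$, and (\ref{quad}) holds.

If $x\le L+1$, put $\xi=x/L-1$. Then $D(x)=g(L)\xi$, and the left-hand side of (\ref{quad}) equals
\[
g(L)\big(\xi-\ln(1+\xi)\big)=\frac{D(x)^2}{g(L)}\int_0^1\frac{t\,dt}{1+t\xi}.
\]
The integral decreases as $x$ increases, so (\ref{quad}) follows from the case $x=L+1$.

Let $D=D(\ell)$. As $\E\ln(\ell/L)=0$, inequality (\ref{quad}) and Lemma~\ref{Kbound}(b) give
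\begin{align}\label{var}
(K-1)\E D\ge\E(D^2)/d .
\end{align}
Put $y=d-D\ge0$. Since $(\sqrt y-\sqrt d)^2=D^2/(\sqrt y+\sqrt d)^2\le D^2/d$,
\[
\frac yz+\frac{dz}{K^2}\ge\frac{2\sqrt{yd}}K\ge\frac{2d-D-D^2/d}K .
\]
By (\ref{chord}), (\ref{var}) and the assumption $\E z\le K$,
\[
\sigma_v\ge g(L)+\E D+\E\frac yz\ge g(L)+\frac dK+\frac{(K-1)\E D-\E(D^2)/d}{K}\ge g(k).\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem~\ref{ratio}}:
The theorem is trivial for edgeless graphs, and adding an isolated vertex multiplies $P(G,k+1)/P(G,k)$ by $1+1/k$. So we may assume that $G$ has no isolated vertex.

If $r\ge\sqrt{2k}$, there is nothing to prove. Otherwise Proposition~\ref{zbound} and Lemma~\ref{Kbound}(c) give $\E z_v\le K(k,L_v)$ for every $v$. By Lemma~\ref{vertex} and Proposition~\ref{reduce}, (\ref{shame}) holds.
\qed

\medskip
For Theorem~\ref{sharp}, the estimate (\ref{chord}) is too weak when $L_v$ is bounded. We treat such vertices directly.

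\begin{prop}\label{upper}
Let $1<\gamma<1/(1-\ln2)$. For all sufficiently large integers $k$, (\ref{shame}) holds for every graph $G$ of order $n\le\gamma k\ln k$.
\end{prop}

\begin{proof}
Throughout, $o(1)$ refers to $k\to\infty$ and is uniform in $G$ and $v$. Suppose that (\ref{shame}) fails. Isolated vertices do not affect (\ref{shame}), so we may assume that $G$ has none. Then
\[
r<\frac{(1+1/k)^n}{k+1}<k^{\gamma-1}.
\]
We will show that $\sigma_v\ge g(k)$ for every $v$, contradicting Proposition~\ref{reduce}. We again omit the subscript $v$ from the other quantities.

\noindent{\bf Case 1}: $L\ge12$.

As $\gamma<3.26$, Proposition~\ref{zbound} gives $\E z\le2+(2\gamma+\frac12)\log_2k\le11\ln k$. By Lemma~\ref{Kbound}(a), $K(k,L)\ge12\ln k$ if $L\le\sqrt k$, and $K(k,L)\ge2\sqrt k$ otherwise. So Lemma~\ref{vertex} applies.

\noindent{\bf Case 2}: $L<12$.

For fixed $x$, the function $\Phi_L(x)+\ln L$ is non-decreasing in $L$, by (\ref{Phi}). Hence, for every positive integer $x$,
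\[
\Phi_L(x)+\ln L\ge\Phi_1(x)\ge\ln x+\ln2 .
\]
Taking $x=\ell+s$, we obtain
\begin{align}\label{heavy}
\sigma_v\ge\ln2+\E\ln(1+s/\ell).
\end{align}

Call $X$ \emph{good} if $\ln\ell\le\sqrt{\ln k}$ and $c\le\gamma\ln k$. By Markov's inequality and Lemma~\ref{split}(a), $X$ fails to be good with probability at most
\[
\frac{\ln12}{\sqrt{\ln k}}+2e^{\sqrt{\ln k}}\,k^{\gamma-1-\gamma\ln2}=o(1).
\]

Fix a good $X$. Generate the ordering by giving the vertices independent uniform labels in $[0,1]$, and let $\delta=(\ln k)^{-1/2}$. The probability that $v$ is first in $C(v)$ and has label at most $\delta$ is
\[
\int_0^\delta(1-t)^{c-1}dt\ge\int_0^\delta(1-t)^{\gamma\ln k}dt=\frac{1-o(1)}{\gamma\ln k}.
\]
At most $k/2$ classes have more than $2\gamma\ln k$ vertices, and $\ell=k^{o(1)}$. So at least $k/3$ blocked colors have classes of size at most $2\gamma\ln k$. In each of these classes, all labels exceed $\delta$ with probability at least $(1-\delta)^{2\gamma\ln k}=k^{-o(1)}$. These events are independent of each other and of the labels in $C(v)$. By Chebyshev's inequality, with probability $1-o(1)$ at least $k^{1-o(1)}$ of them occur.

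Thus $s/\ell\ge k^{1-o(1)}$ with probability at least $(1-o(1))/(\gamma\ln k)$. By (\ref{heavy}),
\[
\sigma_v\ge\ln2+\frac{1-o(1)}\gamma>1>g(k).\qedhere
\]
\end{proof}

The matching examples are unbalanced versions of McDiarmid's graphs.

\begin{prop}\label{lower}
Let $\gamma>1/(1-\ln2)$. For all sufficiently large integers $k$ and all $n\ge\gamma k\ln k$, (\ref{shame}) fails for some graph of order $n$.
\end{prop}

\begin{proof}
Choose $\gamma_1$ with $1/(1-\ln2)<\gamma_1<\gamma$, and then $\gamma_2$ with $\gamma_1<\gamma_2<(\gamma_1-1)/\ln2$. Let $a=\lceil\gamma_1k\ln k\rceil$ and $b=\lceil\gamma_2\ln k\rceil$. Let $G$ consist of $K_{a,b}$ and $n-a-b$ isolated vertices.

Classifying colorings by the number $j$ of colors on the part of size $b$, we get
\[
F(x):=\frac{P(G,x)}{x^n}=x^{1-b}\Big(1-\frac1x\Big)^a\Big(1+\sum_{j=2}^be_j(x)\Big),
\]
where
\[
e_j(x)=S(O_b,j)\,(x-1)_{j-1}\Big(\frac{x-j}{x-1}\Big)^a .
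\]
Let $k\le x\le k+1$. As $S(O_b,j)\le j^b\le2^{b(j-1)}$, we have $0<e_j(x)\le\eta^{j-1}$, where $\eta=2^bk^{1-\gamma_1}=o(1)$. Furthermore,
\[
\frac{e_j'(x)}{e_j(x)}=\sum_{i=1}^{j-1}\frac1{x-i}+\frac{a(j-1)}{(x-1)(x-j)}=O\Big(\frac{j\ln k}k\Big)
\]
uniformly for $2\le j\le b$. Therefore
\[
\frac{F'(x)}{F(x)}=\frac{1-b}x+\frac a{x(x-1)}+O\Big(\frac{\eta\ln k}k\Big)=(\gamma_1-\gamma_2+o(1))\frac{\ln k}k<0 .
\]
Hence $F(k+1)<F(k)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{sharp}}:
Fix a small $\varepsilon>0$ and let $n$ be large. Every integer $k\ge(1-\ln2+\varepsilon)n/\ln n$ satisfies $n\le\gamma k\ln k$ with $\gamma=1/(1-\ln2+\varepsilon/2)$, so Proposition~\ref{upper} applies to it. The integer $k=\lfloor(1-\ln2-\varepsilon)n/\ln n\rfloor$ satisfies $n\ge\gamma k\ln k$ with $\gamma=1/(1-\ln2-\varepsilon)$, so $t(n)>k$ by Proposition~\ref{lower}.
\qed

\section{Remarks and problems}

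We close with three remarks.

\begin{enumerate}
\item[(a)] If $P(G,q)>0$, the mean number of colors used by a uniformly random proper $q$-coloring of $G$ is $q(1-P(G,q-1)/P(G,q))$. Bartels and Welsh \cite{BW} considered this quantity for $q=n$. By Theorem~\ref{sharp}, $O_n$ minimizes it among $q$-colorable graphs of order $n$ for all $q\ge(1-\ln2+o(1))n/\ln n$, and the constant cannot be lowered.

\item[(b)] Let $B(G)=\sum_iS(G,i)$, and let $\cup$ denote disjoint union. Then $B(G\cup O_1)=(\A(G)+1)B(G)$. So Theorem~\ref{main} shows that $B(G\cup O_j)/B_{n+j}$ is strictly increasing in $j$ for every graph $G$ of order $n$ with at least one edge.

\item[(c)] Unlike Theorem~\ref{dong}, Theorem~\ref{sharp} has no version for real $k$. If $n\ge3$ and $n-3<k<n-2$, then $P(K_n,k+1)<0<P(K_n,k)$.
\end{enumerate}

Two refinements of Conjecture~\ref{conj}, in terms of the chromatic number and the maximum degree, are not settled here.

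\begin{conjecture}[\cite{HMBD}]
If $G$ has order $n$, chromatic number $\chi$ and maximum degree $\Delta$, then $\A(G)\ge\A(K_\chi\cup O_{n-\chi})$ and $\A(G)\ge\A(K_{1,\Delta}\cup O_{n-\Delta-1})$.
\end{conjecture}

The graphs in Proposition~\ref{lower} show that (\ref{shame}) can fail when $k$ is of order $\Delta/\ln\Delta$. In view of Theorem~\ref{sharp}, we expect that the linear bound of \cite{ZKW} can be reduced to this order on the integers.

\begin{conjecture}
There is a constant $C$ such that (\ref{shame}) holds for every graph $G$ of maximum degree $\Delta\ge2$ and every integer $k\ge C\Delta/\ln\Delta$.
\end{conjecture}

\end{document}
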